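\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry,hyperref,microtype}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Sph}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}

\title{A short proof of the Simon conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we give a short proof of the Simon conjecture on the curvature gaps of closed minimal surfaces in unit spheres, which was recently established by Ding, Ge, and Li. Their proof uses the line-bundle ladder of Lin, Wang, and Xu to compare the whole ordered spectrum with the spectra of round spheres. We follow a single eigenvalue along the ladder instead, and bound its displacement at each step by Parseval's identity. The argument needs no count of eigenvalues or holomorphic sections, no min-max principle, and no unique continuation.
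\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Minimal $2$-spheres of constant curvature in the unit sphere $\Sph^N\subset\R^{N+1}$ form a discrete family. In 1967, E. Calabi \cite{Calabi} showed that their Gaussian curvatures are the numbers
\begin{equation*}
	K(s)=\frac{2}{s(s+1)},\qquad s=1,2,3,\ldots,
\end{equation*}
and that the immersions are given by spherical harmonics; see also do Carmo and Wallach \cite{doCarmoWallach}. These immersions are called Calabi's $2$-spheres. In 1980, U. Simon asked whether the curvature of any other closed minimal surface can stay between two consecutive values in this list \cite{KozlowskiSimon,Simon}. All surfaces in this paper are connected, and all metrics and immersions are smooth.

\begin{conjecture}[Simon's conjecture]\label{conj:simon}
	A closed minimal surface in $\Sph^N$ with $K(s+1)\leq K\leq K(s)$ for some positive integer $s$ has constant curvature $K(s+1)$ or $K(s)$.
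\end{conjecture}

The cases $s=1$ and $s=2$ were settled in \cite{BKSS,KozlowskiSimon}. For $s\geq3$, results under additional hypotheses were obtained in \cite{BJRW,BoltonWoodward,Itoh}, and Ding, Ge, and Li \cite{DGLPinching,DGLThird} treated parts of the third gap by Simons-type integral identities. In September 2026, the same authors proved the conjecture for every $s$ \cite{DGL}. Our purpose is to give a simpler proof of their theorem.

\begin{theorem}[Ding, Ge, and Li \cite{DGL}]\label{thm:main}
	Let $M$ be a closed surface, $x\colon M\to\Sph^N$ a minimal immersion, and $s\geq1$ an integer. If the Gaussian curvature of the induced metric satisfies
	$$\frac{2}{(s+1)(s+2)}\leq K\leq\frac{2}{s(s+1)},$$
	then $K\equiv K(s+1)$ or $K\equiv K(s)$, and the lift of $x$ to the oriented cover of $M$ is one of Calabi's $2$-spheres. If the image lies in no hyperplane of $\R^{N+1}$, then $N=2s+2$ or $N=2s$, respectively.
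\end{theorem}

The proof in \cite{DGL}, the only one known to us, builds on work of Lin, Wang, and Xu \cite{LinWangXu}. They used a ladder of first-order operators between line bundles to show that, on a $2$-sphere with $K\geq1$, the $i$-th Laplace eigenvalue is at least the $i$-th eigenvalue of $\Sph^2$. Ding, Ge, and Li obtained the opposite inequality for $K\leq1$, and combined the two to trap the number $2$ strictly between consecutive eigenvalues. This contradicts Takahashi's theorem \cite{Takahashi}. Qiu, Shi, and Wu \cite{QiuShiWu} have since adapted the comparison to the Dirac operator.

That method keeps track of the index of every eigenvalue. For this it computes the kernels of the ladder operators by uniformization and Dolbeault cohomology, applies the min-max principle to closed quadratic forms, and settles the equality case by unique continuation. Our observation is that the index is irrelevant to Conjecture \ref{conj:simon}. The following statement about one eigenvalue is enough.

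\begin{theorem}\label{thm:band}
	Let $(\Sigma,g)$ be a closed oriented surface with $a\leq K\leq b$, where $0<a<b$ are constants, and let $u$ be a real function with $-\Delta u=\lambda u$. Suppose that $a<K(p)<b$ and $du(p)\neq0$ at some point $p$. Then there is an integer $l\geq1$ such that
	\begin{equation*}
		l(l+1)a<\lambda<l(l+1)b.
	\end{equation*}
\end{theorem}

Theorem \ref{thm:band} also follows from the ordered comparison in \cite{DGL}, which is a stronger result and is not reproved here. What is new is the direct proof. The ladder provides nonnegative elliptic operators $P_0=-\Delta,P_1,P_2,\ldots$. An eigensection of $P_{m-1}$ with positive eigenvalue gives an approximate eigensection of $P_m$, and hence a true eigenvalue of $P_m$ that is smaller by an amount between $2ma$ and $2mb$. This descent must end at $0$, and adding up the decrements gives the theorem. The inequalities are strict because of the first step, where the hypothesis at $p$ is used. For the coordinate functions of an immersion, the condition $du(p)\neq0$ can always be arranged.

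The ladder and its curvature identity (Lemma \ref{lem:ladder}) are taken from \cite{LinWangXu}, and the idea of combining them with Takahashi's theorem is from \cite{DGL}. Raising and lowering operators of this kind appear earlier in the work of Guillemin and Kazhdan \cite{GuilleminKazhdan}, and they have been used to locate Landau levels on curved surfaces \cite{FerapontovVeselov,KLT}. The passage from approximate to true eigenvalues (Lemma \ref{lem:parseval}) is the classical Krylov--Bogoliubov--Weinstein inequality \cite{Weinstein}. Both lemmas are proved below. Beyond isothermal coordinates, the only analysis we quote is the existence of an eigenbasis for a self-adjoint elliptic operator. Calabi's classification is needed only to name the immersion once $K$ is known to be constant.

\section{Preliminaries}\label{sec:prelim}

Let $(\Sigma,g)$ be a closed oriented surface. In an oriented isothermal coordinate $z=t_1+it_2$, write $g=\rho\,|dz|^2$, $\partial=\partial/\partial z$, and $\bar\partial=\partial/\partial\bar z$. The area element is $\rho\,dt_1dt_2$, and the Laplacian and the Gaussian curvature are
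\begin{equation}\label{eq:isothermal}
	\Delta=4\rho^{-1}\partial\bar\partial,\qquad K=-2\rho^{-1}\partial\bar\partial\log\rho.
\end{equation}
For sections of a Hermitian vector bundle over $\Sigma$, the $L^2$ product and norm are denoted by $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$. Differential operators are applied only to smooth sections, and a star denotes the formal adjoint. We recall two standard facts.

\begin{lemma}[{\cite[Theorem 3]{Takahashi}}]\label{lem:takahashi}
	A minimal isometric immersion $x\colon\Sigma\to\Sph^N\subset\R^{N+1}$ of a surface satisfies $-\Delta x=2x$.
\end{lemma}

\begin{theorem}[{\cite[Chapter III, Theorem 5.8]{LawsonMichelsohn}}]\label{thm:eigenbasis}
	Let $P$ be a formally self-adjoint elliptic differential operator of positive order on a Hermitian vector bundle $E$ over a closed Riemannian manifold. Then $L^2(E)$ has an orthonormal basis of smooth eigensections of $P$, with real eigenvalues.
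\end{theorem}

\begin{lemma}[cf. \cite{Weinstein}]\label{lem:parseval}
	Let $P$ be as in Theorem \ref{thm:eigenbasis}, let $v\not\equiv0$ be a smooth section, and let $c\in\R$. Then $P$ has an eigenvalue $\mu$ such that
	\begin{equation*}
		|\mu-c|\leq\frac{\|(P-c)v\|}{\|v\|}.
	\end{equation*}
\end{lemma}

\begin{proof}
	Take an orthonormal eigenbasis with $Pe_j=\mu_je_j$. Since $\langle(P-c)v,e_j\rangle=(\mu_j-c)\langle v,e_j\rangle$, Parseval's identity gives
	\begin{equation*}
		\frac{\|(P-c)v\|^2}{\|v\|^2}=\frac{\sum_j(\mu_j-c)^2\,|\langle v,e_j\rangle|^2}{\sum_j|\langle v,e_j\rangle|^2}.
	\end{equation*}
	The right side is a weighted average of the numbers $(\mu_j-c)^2$, so they cannot all exceed it.
\end{proof}

\section{The line-bundle ladder and the descent of an eigenvalue}\label{sec:ladder}

We write the ladder of \cite[Section 7]{LinWangXu} in isothermal coordinates, where its properties take a few lines to check. For $m\geq0$, let $L_m=(T^{1,0}\Sigma)^{\otimes m}$, so that sections of $L_0$ are complex functions. We identify a local section $u\,(\partial/\partial z)^{\otimes m}$ with its coefficient $u$, give it the squared length $\rho^m|u|^2$, and set
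\begin{equation}\label{eq:B}
	B_mu=2\rho^{-1}\bar\partial u.
\end{equation}
In another holomorphic coordinate $w=w(z)$, the objects $u$, $\rho$, and $\bar\partial$ become $(w')^mu$, $|w'|^{-2}\rho$, and $(\overline{w'})^{-1}\bar\partial$. Thus $\rho^m|u|^2$ is unchanged, while \eqref{eq:B} is multiplied by $(w')^{m+1}$. Hence $L_m$ is a Hermitian line bundle, and $B_m\colon C^\infty(L_m)\to C^\infty(L_{m+1})$ is globally defined. Put
\begin{equation*}
	P_m=B_m^*B_m.
\end{equation*}
This operator is formally self-adjoint. Its eigenvalues are nonnegative, because $\langle P_mu,u\rangle=\|B_mu\|^2$.

\begin{lemma}[{cf. \cite[Lemma 7.7]{LinWangXu}}]\label{lem:ladder}
	Each $P_m$ is elliptic, $P_0=-\Delta$, and
	\begin{equation}\label{eq:commutator}
		B_{m-1}B_{m-1}^*=P_m+2mK\qquad(m\geq1).
	\end{equation}
\end{lemma}

\begin{proof}
	For $u\in C^\infty(L_m)$ supported in a chart and $v\in C^\infty(L_{m+1})$, integration by parts gives
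	\begin{equation*}
		\langle B_mu,v\rangle=2\int(\bar\partial u)\,\bar v\,\rho^{m+1}\,dt_1dt_2=-2\int u\,\overline{\partial(\rho^{m+1}v)}\,dt_1dt_2.
	\end{equation*}
	Therefore $B_m^*v=-2\rho^{-m-1}\partial(\rho^{m+1}v)$. With $\phi=\partial\log\rho$, we obtain on $L_m$
	\begin{align*}
		P_mu&=-4\rho^{-1}\bigl(\partial\bar\partial u+m\phi\,\bar\partial u\bigr)&&(m\geq0),\\
		B_{m-1}B_{m-1}^*u&=-4\rho^{-1}\bar\partial\bigl(\partial u+m\phi\,u\bigr)&&(m\geq1).
	\end{align*}
	By the first formula, $P_0=-\Delta$ and every $P_m$ has the principal symbol of $-\Delta$. The second expression minus the first is $-4m\rho^{-1}(\bar\partial\phi)u$, which equals $2mKu$ by \eqref{eq:isothermal}.
\end{proof}

The next proposition replaces the eigenvalue counting of \cite{DGL,LinWangXu}.

\begin{proposition}\label{prop:step}
	Suppose that $a\leq K\leq b$. Let $m\geq1$, and let $P_{m-1}u=\lambda u$ with $u\not\equiv0$ and $\lambda>0$. Then $P_m$ has an eigenvalue $\mu$ such that
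	\begin{equation}\label{eq:step}
		2ma\leq\lambda-\mu\leq2mb.
	\end{equation}
	If $B_{m-1}u$ is nonzero at some point where $a<K<b$, then $\mu$ can be chosen so that both inequalities are strict.
\end{proposition}

\begin{proof}
	Let $v=B_{m-1}u$. Then $\|v\|^2=\lambda\|u\|^2>0$, and \eqref{eq:commutator} gives
	\begin{equation*}
		(P_m+2mK)v=B_{m-1}B_{m-1}^*B_{m-1}u=\lambda v.
	\end{equation*}
	With $c=\lambda-m(a+b)$, this reads $(P_m-c)v=m(a+b-2K)v$. Since $|a+b-2K|\leq b-a$, Lemma \ref{lem:parseval} provides an eigenvalue $\mu$ of $P_m$ with
	\begin{equation}\label{eq:residual}
		\bigl|(\lambda-\mu)-m(a+b)\bigr|=|\mu-c|\leq m\,\frac{\|(a+b-2K)v\|}{\|v\|}\leq m(b-a).
	\end{equation}
	This is \eqref{eq:step}. If $v\neq0$ and $a<K<b$ at some point, then $|a+b-2K|\,|v|<(b-a)|v|$ in a neighborhood of that point, so the last inequality in \eqref{eq:residual} is strict.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:band}}]
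	Since $u$ is not constant, $\mu_0=\lambda$ is a positive eigenvalue of $P_0$. Since $u$ is real and $du(p)\neq0$, the section $B_0u=2\rho^{-1}\bar\partial u$ is nonzero at $p$. By Proposition \ref{prop:step}, $P_1$ has an eigenvalue $\mu_1$ with
	\begin{equation*}
		2a<\mu_0-\mu_1<2b.
	\end{equation*}
	For $m\geq2$, as long as $\mu_{m-1}>0$, we apply the proposition to any eigensection of $P_{m-1}$ with eigenvalue $\mu_{m-1}$ and obtain an eigenvalue $\mu_m$ of $P_m$ with
	\begin{equation*}
		2ma\leq\mu_{m-1}-\mu_m\leq2mb.
	\end{equation*}
	All the $\mu_m$ are nonnegative, and each step lowers them by at least $2a>0$. The process therefore stops, that is, $\mu_l=0$ for some $l\geq1$. Summing the inequalities over $m=1,\ldots,l$ gives $l(l+1)a<\lambda<l(l+1)b$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

For the last assertions of the theorem we quote Calabi's classification, as is done in \cite{DGL}.

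\begin{theorem}[{\cite[Theorem 5.2]{Calabi}}]\label{thm:calabi}
	Consider a minimal isometric immersion into $\Sph^n$ of a $2$-sphere of constant curvature $K$, whose image lies in no hyperplane of $\R^{n+1}$. Then $K=K(l)$ and $n=2l$ for some integer $l\geq1$. The immersion is unique up to an isometry of $\Sph^{n}$, and its components form a suitably normalized basis of the spherical harmonics of degree $l$.
\end{theorem}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
	Let $\Sigma$ be $M$ if $M$ is orientable, and its orientation double cover otherwise. We lift the metric and the immersion $x$ to $\Sigma$, and put $a=K(s+1)$ and $b=K(s)$.

	Suppose that $a<K(p)<b$ at some $p\in\Sigma$. Since $x$ is an immersion, one of its coordinate functions $u$ has $du(p)\neq0$, and $-\Delta u=2u$ by Lemma \ref{lem:takahashi}. Theorem \ref{thm:band} gives an integer $l\geq1$ with $l(l+1)a<2<l(l+1)b$. Equivalently,
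	\begin{equation*}
		s(s+1)<l(l+1)<(s+1)(s+2),
	\end{equation*}
	which is impossible. Hence the continuous function $K$ takes only the values $a$ and $b$. As $\Sigma$ is connected, $K\equiv a$ or $K\equiv b$ on $\Sigma$, and therefore on $M$.

	By the Gauss--Bonnet theorem, $\Sigma$ is a $2$-sphere. Let $V\subset\R^{N+1}$ be the linear span of $x(\Sigma)$, so that $x$ is a minimal immersion into the unit sphere of $V$. Integrating $-\Delta x=2x$ shows that $x$ has mean zero. Thus any affine hyperplane of $V$ containing $x(\Sigma)$ would pass through the origin, and by the choice of $V$ there is no such hyperplane. By Theorem \ref{thm:calabi}, the lifted immersion is one of Calabi's $2$-spheres, with $\dim V-1=2s+2$ if $K\equiv K(s+1)$ and $\dim V-1=2s$ if $K\equiv K(s)$. If the image lies in no hyperplane of $\R^{N+1}$, then $\dim V-1=N$.
\end{proof}

\end{document}
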